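\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cT}{\mathcal T}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Law}{Law}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title[Universality for the Atlas model]{Particles with rank-dependent drifts:\\
universality of the free boundary\\ and the name of the leftmost particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Atlas model only the leftmost particle is pushed to the right. We prove its hydrodynamic limit for general driving noise, which may have jumps, memory and name-dependent volatility. Whenever the empirical measure of the driving paths converges, with a first moment, to a measure without fixed jump times, the particles converge to their own paths reflected at a uniquely determined front. Under a moment condition with a sharp exponent, the front is H\"older continuous and the leftmost particle converges to it uniformly at positive times. For Brownian noise this needs no regularity or positivity of the initial profile, while for L\'evy noise with downward jumps the convergence fails. We also determine, for Brownian noise, which particle is leftmost at a fixed time. This settles the two open problems on names posed by Cabezas, Dembo, Sarantsev and Sidoravicius.
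\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Atlas model and its driving noise}
Consider particles on the line which evolve according to
\begin{equation}\label{model}
X_i(t)=x_i+Z_i(t)+\sum_{k\ge1}\gamma_k\int_0^t\1_{\{X_i\text{ has rank }k\text{ at time }s\}}\,ds,\qquad i\ge1 .
\end{equation}
Ranks are counted from the left, $Y_1\le Y_2\le\cdots$ are the ranked positions, and $i$ is the \emph{name} of $X_i$. Tied particles may share the drifts of their ranks in any proportion. The \emph{Atlas model} has $\gamma_1=1$ and $\gamma_k=0$ for $k\ge2$. It comes from stochastic portfolio theory \cite{Fe}, and its infinite version, with independent Brownian motions $Z_i$, was constructed in \cite{PP}. For that version see \cite{PP,ST} on invariant laws, \cite{DJO,BB} on their domains of attraction, \cite{DT} on equilibrium fluctuations, and \cite{TT} on a related control problem. Variants with name-dependent coefficients \cite{IPBKF} and with L\'evy noise \cite{Sh} were introduced early on.

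The behavior out of equilibrium was first described by Cabezas, Dembo, Sarantsev and Sidoravicius \cite{CDSS}. They start the Brownian Atlas model from a Poisson process of intensity $\lambda$ on $\R_+$. They show that the diffusively rescaled density solves a Stefan problem, and that the leftmost particle follows its free boundary $\kappa\sqrt t$. They close with two open problems about names: to find the limit law of the name $I(t)$ of the leftmost particle, for which they conjecture a formula, and to find the limit of the times which the various names spend at rank one.

Two recent papers treat other initial profiles. Atar and Budhiraja \cite{AB} prove the hydrodynamic limit for profiles on $\R_+$ of polynomial growth, with a measure in place of the free boundary. They show that this measure comes from a continuous curve when the initial mass of $[0,x]$ is at least $\lambda_0x$. They obtain convergence of the leftmost particle when, in addition, the initial gaps are dominated by i.i.d.\ exponential variables. Jettkant \cite{Je} treats finite total mass. He identifies the limit of a named particle as a Brownian motion reflected, in a relaxed sense, at a boundary which makes its mean local time grow linearly. He proves that the boundary is a continuous curve when the initial density has bounded variation and does not vanish at the edge.

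All three works concern identical Brownian particles, and all rely on the heat equation or on Brownian representations of it. We show that the hydrodynamic limit needs neither an equation for the density, nor an invariant measure, nor the Markov property.

\subsection{Universality and names: main results}
Fix $T<\infty$. Let $D$ be the space of c\`adl\`ag functions on $[0,T]$ with the $J_1$ topology, and put $\omega_*:=\inf_{[0,T]}\omega$. An element of $D$ stands for the path, starting point included, which a particle would follow if it were never pushed.

\begin{defn}
A \emph{population} is a non-zero Borel measure $\mu$ on $D$, of finite or infinite mass, such that $\int(c-\omega_*)_+\,d\mu<\infty$ for all $c\in\R$. It is \emph{regular} if $\mu(\omega(t)\ne\omega(t-))=0$ for each $t\in(0,T]$. We write $\mu_n\to\mu$ if, for every $c$, the finite measures $(c-\omega_*)_+\,\mu_n(d\omega)$ converge weakly to $(c-\omega_*)_+\,\mu(d\omega)$.
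\end{defn}

\begin{defn}
A \emph{system} consists of a mass $b>0$, finitely or countably many paths $\xi_i\in D$ such that $b\sum_i\delta_{\xi_i}$ is a population, and non-decreasing right-continuous \emph{pushes} $L_i$ with $L_i(0)=0$. Its particles are $X_i:=\xi_i+L_i$, with ranked positions $Y_k$. It is an \emph{Atlas system} if $b\sum_iL_i(t)=t$ for all $t$ and each $dL_i$ is carried by $\{X_i=Y_1\}$.

A sequence of systems is \emph{asymptotically Atlas} if $b_n\sum_iL_i^n(t)\to t$ for each $t$, and there are ranks $k_n\ge1$ and numbers $\epsilon_n\ge0$ such that
\begin{equation}\label{leak}
b_nk_n\to0,\qquad\epsilon_n\to0,\qquad
b_n\sum_i\int_{[0,T]}\1_{\{X_i^n>Y^n_{k_n}+\epsilon_n\}}\,dL_i^n\to0 .
\end{equation}
We write $\mu_n:=b_n\sum_i\delta_{\xi_i^n}$.
\end{defn}

Given $b$ and $(\xi_i)$ there is exactly one Atlas system (Lemma \ref{lem:atlas}). For $y:[0,T]\to[-\infty,\infty)$, reflection of $\omega$ at $y$ is given by
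\[
\ell^y(\omega,t):=\sup_{s\le t}\,(y(s)-\omega(s))_+,\qquad X^y(\omega,t):=\omega(t)+\ell^y(\omega,t).
\]
We call $y$ a \emph{solution} for $\mu$ if it is upper semi-continuous and
\begin{equation}\label{front}
\int\ell^y(\omega,t)\,\mu(d\omega)=t\qquad\text{for all }t\in[0,T].
\end{equation}
For Brownian noise, unit mass and continuous $y$, this is the equation of \cite{Je}. Our first result is deterministic.

\begin{theorem}\label{thm:main}
Let $\mu$ be a regular population.

\noindent{\rm(a)} There is exactly one solution $y_\mu$, called the \emph{front}, such that
\[
y_\mu(t)=\essinf_\omega X^{y_\mu}(\omega,t)\qquad\text{for all }t.
\]
Every solution $y$ satisfies $y=y_\mu$ Lebesgue-a.e.\ and $\ell^y=\ell^{y_\mu}$ $\mu$-a.e.

\noindent{\rm(b)} For every asymptotically Atlas sequence with $\mu_n\to\mu$,
\begin{equation}\label{conv}
\sup_{t\le T}\ b_n\sum_i\big|X_i^n(t)-X^{y_\mu}(\xi_i^n,t)\big|\to0 .
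\end{equation}
Moreover, $b_n\sum_i\varphi(X_i^n(t))\to\int\varphi(X^{y_\mu}(\omega,t))\,d\mu$ uniformly in $t$, for each bounded Lipschitz $\varphi$ which vanishes on a right half-line.
\end{theorem}

The front is the edge of the macroscopic cloud. The next theorem decides when the leftmost particle follows it. For $\alpha\in(0,1]$ let $[\omega]_\alpha$ be the H\"older seminorm of $\omega$, and for $p>0$ put
\[
K_c(\mu):=\int_{\{\omega_*\le c\}}[\omega]_\alpha^p\,d\mu .
\]

\begin{theorem}\label{thm:left}
Let $\mu$ be regular and write $\ell=\ell^{y_\mu}$. Consider Atlas systems with $b_n\to0$ and $\mu_n\to\mu$.

\noindent{\rm(a)} The measures $dt\,\delta_{Y_1^n(t)}(dx)$ on $[0,T]\times\R$ converge weakly to the measure $\nu$ given by
\begin{equation}\label{nu}
\int\varphi\,d\nu=\int\mu(d\omega)\int_0^{\ell(\omega,T)}\varphi\big(\tau_r,\omega(\tau_r)+r\big)\,dr,
\end{equation}
where $\tau_r:=\inf\{s:\ell(\omega,s)>r\}$. We have $Y_1^n\to y_\mu$ in Lebesgue measure if and only if $\ell(\omega,\cdot)$ is continuous for $\mu$-a.e.\ $\omega$. This holds if $\mu$-a.e.\ path has no downward jump.

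\noindent{\rm(b)} Suppose that $\alpha p>1$ and $K_c(\mu)<\infty$ for all $c$. Then $y_\mu$ is finite and locally H\"older continuous on $(0,T]$, and $y_\mu(0+)=y_\mu(0)$. If also $\sup_nK_c(\mu_n)<\infty$ for all $c$, then $Y_1^n\to y_\mu$ uniformly on $[t_0,T]$ for each $t_0>0$. If in addition $Y_1^n(0)\to y_\mu(0)>-\infty$, the convergence is uniform on $[0,T]$.
\end{theorem}

Part (b) is false whenever $\alpha p<1$; see Remark \ref{rmk:sharp}. To apply these theorems to independent noises, one only has to check the mean measures.

\begin{prop}\label{prop:random}
Suppose that $b_n\to0$, that for each $n$ the paths $\xi_i^n$ are random and independent, and that $\bar\mu_n:=b_n\sum_i\Law(\xi_i^n)\to\mu$. Then $\mu_n\to\mu$ in probability. Theorems \ref{thm:main} and \ref{thm:left} hold with convergence in probability, and with $K_c(\bar\mu_n)$ in place of $K_c(\mu_n)$.
\end{prop}

A continuous common noise can be included by conditioning on it. The front is then random.

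\begin{rmk}\label{rmk:levy}
Let $\mu$ be the law of an integrable L\'evy process with L\'evy measure $\Pi$, started at an integrable point. By \eqref{off} below and the compensation formula, $\nu$ has on $\{x<y_\mu(t)\}$ the density
\[
\int\Pi\big((-\infty,\,x-X^{y_\mu}(\omega,t))\big)\,\mu(d\omega).
\]
If $\Pi((-\infty,0))>0$, this is positive just below the front, because $y_\mu(t)$ is an essential infimum. So the leftmost particle converges to the front \emph{if and only if the noise has no downward jumps}. When it has such jumps, the leftmost particle lags macroscopically behind the cloud for a positive fraction of the time.
\end{rmk}

We return to the infinite system \eqref{model}. Let $B$ be a standard Brownian motion and set
\[
J_p(\kappa):=\int_0^\infty r^{p-1}e^{-\kappa r-r^2/2}\,dr,\qquad p>0.
\]

\begin{cor}\label{cor:univ}
Let $x_1\le x_2\le\cdots$ satisfy $k/x_k\to\lambda\in(0,\infty)$, and let $\gamma_k\ge0$ with $\sum_k\gamma_k=1$. Let the $Z_i$ be i.i.d.\ c\`adl\`ag processes. Assume that $Z^b:=bZ_1(\cdot/b^2)$ converges in law on $[0,T]$, as $b\to0$, to $\sigma B$, where $\sigma>0$ is random and independent of $B$. Assume also that $\sup_{[0,T]}|Z^b|^2$, $b\le1$, is uniformly integrable.

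For any solution of \eqref{model}, give mass $b$ to each particle $bX_i(\cdot/b^2)$. Then Theorem \ref{thm:main}(b) holds in probability as $b\to0$, with
\[
\mu=\lambda\int_0^\infty\Law(z+\sigma B)\,dz,\qquad y_\mu(t)=\kappa\sqrt t,
\]
where $\kappa$ is the unique root of
\begin{equation}\label{kappa}
\lambda\,\E\Big[\frac{\sigma^2}{J_2(\kappa/\sigma)}\Big]=2 .
\end{equation}
For the Atlas drift, $bY_1(t/b^2)\to\kappa\sqrt t$ in Lebesgue measure, in probability. This convergence is uniform on $[0,T]$ if $Z_1=\sigma B$ and $\E\sigma^q<\infty$ for some $q>3$.
\end{cor}

With $\Phi$ the normal distribution function, $J_2(\kappa)=1-\kappa(1-\Phi(\kappa))/\Phi'(\kappa)$. So for $\sigma=1$, equation \eqref{kappa} is the equation for $\kappa$ in \cite{CDSS}. The Stefan profile found there is thus the limit, for example, for every centered L\'evy noise of unit variance. Random $\sigma$ covers name-dependent volatilities.

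We turn to names, for Brownian noise. Here $I^n(t)$ denotes the a.s.\ unique name of the leftmost particle at time $t>0$.

\begin{theorem}\label{thm:name}
Consider Atlas systems with $b_n\to0$ and $\xi_i^n=x_i^n+W_i$, for independent standard Brownian motions $W_i$. Put $m_n:=b_n\sum_i\delta_{x_i^n}$. Suppose that for some measure $m\neq0$ and every $a>0$,
\[
(1+x_-)e^{-ax_+^2}\,m_n(dx)\to(1+x_-)e^{-ax_+^2}\,m(dx)
\]
weakly, as finite measures. Let $\mu=\int\Law(z+B)\,m(dz)$.

\noindent{\rm(a)} The conclusions of Theorems \ref{thm:main} and \ref{thm:left}(b) hold in probability, with $y_\mu(0)=\inf\supp m$.

\noindent{\rm(b)} Let $S_t:=\sup_{s\le t}(y_\mu(s)-B_s)$. For every $t\in(0,T)$, the probability measures
\[
\pi_{t,h}(dz):=h^{-1}\,\E\big[(S_{t+h}-z)_+-(S_t-z)_+\big]\,m(dz)
\]
converge in total variation, as $h\downarrow0$, to a limit $\pi_t$. The starting point $x^n_{I^n(t)}$ of the leftmost particle converges in law to $\pi_t$.
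\end{theorem}

Part (a) removes the additional hypotheses of \cite{AB} and \cite{Je}. Random initial data, independent of the noise, are covered by conditioning. The same applies to the next result, which therefore includes the Poisson data of \cite{CDSS}.

\begin{cor}\label{cor:name}
Start the infinite Brownian Atlas model from $x_1\le x_2\le\cdots$ with $k/x_k\to\lambda\in(0,\infty)$. Let $I(t)$ be the name of the leftmost particle, and let $L_k(t)$ be the time in $[0,t]$ which particle $k$ spends at rank one. With $J_2(\kappa)=\lambda/2$, put
\[
S:=\sup_{s\le1}(\kappa\sqrt s+B_s),\qquad f(x):=\tfrac12\E[S;\,S>x/\lambda],\quad x>0 .
\]
The following hold as $t\to\infty$.

\noindent{\rm(a)} The variable $I(t)/\sqrt t$ converges in law to the density $f$. Moreover,
\[
\sum_{k\ge1}\Big|\Pb(I(t)=k)-\int_{(k-1)/\sqrt t}^{k/\sqrt t}f(x)\,dx\Big|\to0,
\]
and $\int_0^\infty x^pf(x)\,dx=\lambda^p\,\Gamma(p+1)\,J_2(\kappa)/J_{p+2}(\kappa)$ for $p\ge0$.

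\noindent{\rm(b)} For $q>0$, $L_{\lceil q\sqrt t\rceil}(t)/\sqrt t$ converges in law to $(S-q/\lambda)_+$. For $0<\epsilon<q$, in probability,
\[
\frac1{2\epsilon t}\sum_{|k-q\sqrt t|\le\epsilon\sqrt t}L_k(t)\to\frac1{2\epsilon}\int_{q-\epsilon}^{q+\epsilon}\E(S-x/\lambda)_+\,dx .
\]

\noindent{\rm(c)} $t^{-1/2}\,\#\{k:L_k(t)>0\}\to\lambda/J_1(\kappa)$ in probability.
\end{cor}

\begin{rmk}
Let $p_z(t,\cdot)$ be the density of Brownian motion started at $z$ and reflected at $\kappa\sqrt t$. Its mean push is $\E(\sqrt tS-z)_+$, and by the occupation time formula this grows at rate $\frac12p_z(t,\kappa\sqrt t)$. Hence $f(x)=\frac12p_{x/\lambda}(1,\kappa)$, which is the formula conjectured in \cite[\S1.4]{CDSS}. Two normalizations in the arXiv version of that paper need correcting: $\sqrt t\,I(t)$ should be $I(t)/\sqrt t$, and the averaged occupation times need one more factor $t^{-1/2}$.
\end{rmk}

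\subsection{Sketch of the proofs}
As observed in \cite{Je}, each particle of an Atlas system is its own path reflected at $Y_1$. So $Y_1$ satisfies \eqref{front} for the empirical population, and the hydrodynamic limit becomes a continuity statement for that equation. This view of mean-field limits is due to Tanaka \cite{Ta2}; see also \cite{CDFM}.

The difficulty is that $Y_1^n$ has no evident compactness. By Remark \ref{rmk:levy} it need not converge even in measure. However, reflection only sees the upper envelope of $Y_1^n$, and hypographs always converge along a subsequence. In Section \ref{sec:main} we show that \eqref{front} passes to such a limit. Uniqueness is the monotonicity argument of \cite{Ta1}, as used in \cite[Proposition 1.2]{Je}, which we adapt to discontinuous and unbounded $y$.

In Section \ref{sec:reg} we deduce regularity from \eqref{front} alone. When $y$ dips, the whole push goes to a few fast paths, which cannot absorb much of it. An iteration in the manner of De Giorgi then bounds the depth of the dip. A fast rise is excluded because recently pushed particles are still close to $y$.

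In Section \ref{sec:name} we switch paths when they meet, as in \cite{KM}. This bounds the distance between the laws of $I(t)$ and $I(s)$ by the probability that $I(s)$ was not pushed before time $t$. It turns time-averaged information into information at a fixed time. Running suprema such as $S_t$ are a familiar tool for the supercooled Stefan problem (see \cite{MS}), and the moments of $S$ come from the classical martingale computation of \cite{Shepp,No}.

\subsection{Open problems}
Path switching needs identical particles. With name-dependent volatilities, Theorem \ref{thm:main} gives the fraction of time for which each type is leftmost, but we do not prove convergence of the leftmost type at a fixed time. We also do not treat drifts $\gamma_k$ of both signs, or the regularity of the front for L\'evy noise.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We use two standard facts about $D$. The maps $\omega\mapsto\omega_*$ and $\omega\mapsto\sup\omega$ are continuous. If $\omega_n\to\omega$ and $s_n\to s$, then every limit point of $\omega_n(s_n)$ is $\omega(s)$ or $\omega(s-)$, where $\omega(0-):=\omega(0)$.

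\begin{lemma}\label{lem:fatou}
Let $\mu_n\to\mu$. Let $F_n,F$ be measurable and bounded in absolute value by $C(c-\omega_*)_+$. Suppose that for $\mu$-a.e.\ $\omega$ and all $\omega_n\to\omega$ we have $\limsup F_n(\omega_n)\le F(\omega)$. Then $\limsup\int F_n\,d\mu_n\le\int F\,d\mu$. In particular, if $F_n(\omega_n)\to F(\omega)$ for such sequences, the integrals converge.
\end{lemma}

\begin{proof}
Put $w:=(c+a-\omega_*)_+$, with $a>0$ so large that $\int w\,d\mu>0$. Normalize $w\mu_n$ and $w\mu$ to probability measures, and realize them by almost surely convergent random paths. Then apply Fatou's lemma to the bounded functions $F_n/w$.
\end{proof}

We also have uniform integrability:
\begin{equation}\label{ui}
\lim_{M\to\infty}\lim_{n\to\infty}\int(c-M-\omega_*)_+\,d\mu_n=0 .
\end{equation}

\begin{lemma}\label{lem:lln}
In the setting of Proposition \ref{prop:random}, $\mu_n\to\mu$ in probability.
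\end{lemma}

\begin{proof}
Convergence is determined by countably many integrals $\int F\cdot(c-\omega_*)_+\,d\mu_n$, with $F$ continuous and $|F|\le1$. Their means converge by assumption. Write
\[
(c-\omega_*)_+=M\wedge(c-\omega_*)_++(c-M-\omega_*)_+ .
\]
The contribution of the first term has variance at most $b_nM\int(c-\omega_*)_+\,d\bar\mu_n\to0$. That of the second is small in $L^1$ for large $M$, by \eqref{ui} for $\bar\mu_n$.
\end{proof}

The next lemma reduces reflection at an arbitrary function to countably many times. We set $\ell^y(\omega,0-):=0$.

\begin{lemma}\label{lem:sep}
For any $y:[0,T]\to[-\infty,\infty)$ there is a countable set $\cT=\cT(y)\subset[0,T]$, containing $0$ and $T$, such that for all $\omega\in D$,
\begin{align}
\ell^y(\omega,t-)&=\sup_{s\in\cT,\,s<t}(y(s)-\omega(s))_+&&\text{for }t\in(0,T],\label{sep1}\\
y(s)-\omega(s-)&\le\ell^y(\omega,s-)&&\text{for }s\notin\cT.\label{sep2}
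\end{align}
In particular, $\ell^y(\cdot,t)$ is Borel measurable.
\end{lemma}

\begin{proof}
Let $U$ run through a countable base of $[-\infty,\infty)$. Put into $\cT$ a countable dense subset of each $y^{-1}(U)$, and also the countably many points of $y^{-1}(U)$ which are isolated in it from at least one side. Each $s\notin\cT$ is then the limit of an increasing sequence and of a decreasing sequence in $\cT$, along both of which $y\to y(s)$. The decreasing sequence gives \eqref{sep1} and the increasing one gives \eqref{sep2}.
\end{proof}

We say that $y_n$ \emph{hypo-converges} to $y$ if, for each $s$, we have $\limsup y_n(s_n)\le y(s)$ for all $s_n\to s$, and $y_n(s_n)\to y(s)$ for some $s_n\to s$. Every sequence of functions on $[0,T]$ which is uniformly bounded above has a subsequence which hypo-converges to an upper semi-continuous $y:[0,T]\to[-\infty,\infty)$. This is the compactness theorem for $\Gamma$-convergence \cite[Theorem 8.5]{DM}, applied to $-y_n$. A constant sequence $y_n=y$ hypo-converges to $y$ if $y$ is upper semi-continuous.

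\begin{lemma}\label{lem:stab}
Let $y_n$ hypo-converge to $y$, let $\omega$ be continuous at each point of $\cT(y)$, and let $\omega_n\to\omega$. Then for all $t$,
\[
\ell^y(\omega,t-)\le\liminf\ell^{y_n}(\omega_n,t)\le\limsup\ell^{y_n}(\omega_n,t)\le\ell^y(\omega,t),
\]
and $\ell^{y_n}(\omega_n,T)\to\ell^y(\omega,T)$.
\end{lemma}

\begin{proof}
For $s\in\cT$ choose $s_n\to s$ with $y_n(s_n)\to y(s)$. Then $\omega_n(s_n)\to\omega(s)$, and eventually $s_n\le t$ if $s<t$ or $t=T$. With \eqref{sep1} this gives the lower bounds.

For the upper bound, take nearly maximizing times $s_n\le t$ and pass to a subsequence with $s_n\to s$. Then
\[
\limsup\,(y_n(s_n)-\omega_n(s_n))\le y(s)-\min\{\omega(s),\omega(s-)\}.
\]
The right side is at most $\ell^y(\omega,t)$, by continuity if $s\in\cT$ and by \eqref{sep2} otherwise.
\end{proof}

Suppose $\mu$ is regular and $y$ is a solution. Then $\mu$-a.e.\ path is continuous on $\cT(y)$. By \eqref{front}, for each fixed $t$ we have $\ell^y(\cdot,t-)=\ell^y(\cdot,t)$ a.e. Lemma \ref{lem:stab} therefore shows that
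\begin{equation}\label{aecont}
\text{for each $t$, the map $\omega\mapsto\ell^y(\omega,t)$ is continuous at $\mu$-a.e.\ point.}
\end{equation}

We turn to uniqueness. Say that $y$ has the \emph{contact property} if, for $\mu$-a.e.\ $\omega$, the measure $d\ell^y(\omega,\cdot)$ is carried by $\{s:X^y(\omega,s)=y(s)\}$.

\begin{lemma}\label{lem:uniq}
Let $\mu$ be any population. Every solution has the contact property. If two Borel functions $y,y'$ satisfy \eqref{front} and have the contact property, then $\ell^y=\ell^{y'}$ $\mu$-a.e.\ and $y=y'$ Lebesgue-a.e.
\end{lemma}

\begin{proof}
Let $y$ be a solution and put $L:=\ell^y(\omega,\cdot)$. This function is right-continuous, because $y$ is upper semi-continuous and $\omega$ is right-continuous. At an atom $s$ of $dL$ we have $L(s)=y(s)-\omega(s)$. If $\omega$ is continuous at $s$ and $L(s)>y(s)-\omega(s)$, then $L$ is constant near $s$. As $\omega$ has only countably many jumps, the contact property follows.

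Now let $y,y'$ be as in the second statement, with pushes $L,L'$. (In both of our applications these are right-continuous.) By \eqref{front}, the $\mu$-integrals of $dL$ and $dL'$ both equal Lebesgue measure. Hence $y$ and $y'$ are finite a.e. The contact property gives $L-L'\le y-y'$ $dL$-a.e., and $L-L'\ge y-y'$ $dL'$-a.e.

The function $\eta(x):=\sqrt{1+x^2}-1$ is convex and has bounded derivative. Therefore
\[
\eta(L(t)-L'(t))\le\int_{(0,t]}\eta'(L-L')\,d(L-L')\le\int_{(0,t]}\eta'(y-y')\,d(L-L').
\]
The $\mu$-integral of the right side is zero, so $L=L'$ for a.e.\ $\omega$. Then $y=\omega+L=y'$ holds $dL$-a.e., and so Lebesgue-a.e.
\end{proof}

For a non-decreasing right-continuous $L$, and any $a\ge0$ and $x\in\R$,
\begin{equation}\label{level}
dL\big(\{s>a:\,L(s)-L(a)\le x\}\big)\le x_+ .
\end{equation}
In any system, $X_i(s)\le y(s)$ with $s\le t$ implies $L_i(s)\le\ell^y(\xi_i,t)$. So for Borel $y$,
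\begin{equation}\label{upper}
L_i(t)\le\ell^y(\xi_i,t)+\int_{[0,t]}\1_{\{X_i>y\}}\,dL_i .
\end{equation}

\begin{lemma}\label{lem:atlas}
Given $b$ and $(\xi_i)$ there is exactly one Atlas system. Its pushes are continuous, $Y_1$ is c\`adl\`ag, and $L_i=\ell^{Y_1}(\xi_i,\cdot)$.
\end{lemma}

\begin{proof}
In an Atlas system each $L_i$ is $b^{-1}$-Lipschitz, so $Y_1\le\sup\xi_1+T/b$. Only finitely many $\xi_i$ have infimum at most this level, and the others are never pushed. We may thus assume that the family is finite. From $X_i\ge Y_1$ we get $L_i\ge\ell^{Y_1}(\xi_i,\cdot)$, and \eqref{upper} gives the reverse inequality. Uniqueness now follows from Lemma \ref{lem:uniq}.

If the $\xi_i$ are step functions, we obtain a solution by sharing the push equally among the currently leftmost particles. In general, approximate the $\xi_i$ uniformly by step functions. Along a subsequence the pushes converge uniformly, and their derivatives converge weakly in $L^2$. The identities $\int(X_i-Y_1)\,dL_i=0$ and $b\sum_iL_i(t)=t$ pass to the limit.
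\end{proof}

By uniqueness the whole approximating sequence converges. So the Atlas system is a measurable and non-anticipating function of $(\xi_i)$.

\begin{prop}\label{prop:limit}
Consider an asymptotically Atlas sequence with $\mu_n\to\mu$ and $\mu$ regular. Put $y_n:=Y^n_{k_n}+\epsilon_n$. There is $c<\infty$ such that $y_n\le c$ for all large $n$. If $y_n$ hypo-converges to $y$, then $y$ is a solution, and for each $t$,
\begin{equation}\label{fixedt}
b_n\sum_i|L_i^n(t)-\ell^y(\xi_i^n,t)|\to0 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step I: The bound on $y_n$.} Choose $c'$ such that $a:=\int1\wedge(c'-\sup\omega)_+\,d\mu>0$. By Lemma \ref{lem:fatou}, for large $n$ the particles with $\sup\xi_i^n<c'$ have mass at least $3a/4$. Since $b_nk_n\to0$, at any time $s$ those among them with $X_i^n(s)\ge Y^n_{k_n}(s)$ have mass at least $a/2$. Each of these has been pushed by at least $Y^n_{k_n}(s)-c'$. Hence $Y^n_{k_n}\le c'+2(T+1)/a$ for large $n$.

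\emph{Step II: Equation \eqref{front}.} Put $\Lambda(t):=\int\ell^y(\omega,t)\,d\mu$. By \eqref{upper}, \eqref{leak} and Lemmas \ref{lem:fatou} and \ref{lem:stab},
\[
t\le\limsup\int\ell^{y_n}(\omega,t)\,d\mu_n\le\Lambda(t).
\]

For the reverse inequality fix $t>0$. Let $A$ be a finite subset of $\cT\cap[0,t)$, or of $\cT$ if $t=T$. For each $s\in A$ choose $s_n\to s$ with $y_n(s_n)\to y(s)$, and define
\[
g_A(\omega):=\max_{s\in A}(y(s)-\omega(s))_+,\qquad
g_{A,n}(\omega):=\max_{s\in A}(Y^n_{k_n}(s_n)-\omega(s_n))_+ .
\]
Lemma \ref{lem:fatou} gives $\int|g_{A,n}-g_A|\,d\mu_n\to0$ and $\int g_A\,d\mu_n\to\int g_A\,d\mu$.

For large $n$ all the $s_n$ are at most $t$. Then $L_i^n(t)\ge g_{A,n}(\xi_i^n)$ for all but at most $k_n|A|$ names $i$. For any $M>0$, the exceptional names contribute to $\int g_{A,n}\,d\mu_n$ at most
\[
Mb_nk_n|A|+\int(c-M-\omega_*)_+\,d\mu_n .
\]
In view of \eqref{ui}, we obtain
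\begin{equation}\label{lower}
b_n\sum_i\big(g_A(\xi_i^n)-L_i^n(t)\big)_+\to0 .
\end{equation}
Thus $\int g_A\,d\mu\le t$. Letting $A$ increase and using \eqref{sep1}, we find that $\Lambda(t-)\le t$ for $t<T$ and that $\Lambda(T)\le T$. Since $\Lambda$ is monotone, $\Lambda(t)\le t$ for all $t$. So $y$ is a solution.

\emph{Step III: Convergence.} By \eqref{aecont} and Lemma \ref{lem:fatou}, $\int\ell^y(\omega,t)\,d\mu_n\to t$. This proves \eqref{fixedt} for $t=0$. For $t>0$, it gives together with \eqref{lower}
\[
\limsup\ b_n\sum_i\big(\ell^y(\xi_i^n,t)-L_i^n(t)\big)_+\le t-\int g_A\,d\mu .
\]
The right side tends to zero as $A$ increases. The sum without the positive parts also tends to zero, and \eqref{fixedt} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Since $\mu$ is $\sigma$-finite, we can write $\mu=b_n\sum_iP_i^n$ with probability measures $P_i^n$ and $b_n\to0$. Sample independent paths from the $P_i^n$. By Lemma \ref{lem:lln}, some realization has $\mu_n\to\mu$ along a subsequence. Lemma \ref{lem:atlas} and Proposition \ref{prop:limit} then provide a solution $y$.

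Put $\bar y(t):=\essinf_\omega X^y(\omega,t)$, so that $\bar y\ge y$. If $t_k\to t$, then $X^y(\cdot,t_k)\to X^y(\cdot,t)$ a.e. Hence $\bar y$ is upper semi-continuous. By Lemma \ref{lem:sep}, $\ell^{\bar y}(\omega,t)$ is a supremum of $(\bar y(s)-\omega(s))_+$ over a fixed countable set of times $s\le t$. Each of these terms is a.e.\ at most $\ell^y(\omega,t)$. So $\ell^{\bar y}=\ell^y$ a.e., and $\bar y$ is a solution with the required property. The remaining claims follow from Lemma \ref{lem:uniq}.

(b) Every subsequence has a further subsequence along which $y_n$ hypo-converges to a solution $y$. By part (a), \eqref{aecont} and Lemma \ref{lem:fatou}, we have $\int|\ell^y-\ell^{y_\mu}|(\omega,t)\,d\mu_n\to0$. Therefore \eqref{fixedt} holds with $y=y_\mu$ along the whole sequence. Both terms in \eqref{fixedt} are non-decreasing in $t$, and their totals tend to $t$. Comparison with a fine grid of times gives \eqref{conv}.

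Finally, let $t_n\to t$. By \eqref{aecont} and monotonicity in time, $X^{y_\mu}(\omega_n,t_n)\to X^{y_\mu}(\omega,t)$ for a.e.\ $\omega$ and all $\omega_n\to\omega$. With Lemma \ref{lem:fatou} and \eqref{conv}, this gives the last assertion.
\end{proof}

\section{Regularity of the front and convergence of $Y_1$}\label{sec:reg}

We begin with the occupation measure, for which no regularity is needed.

\begin{proof}[Proof of Theorem \ref{thm:left}(a)]
We may assume that $y_n=Y_1^n$ hypo-converges to a solution $y$, so that $\ell^y=\ell$ a.e. Let $\varphi$ be bounded and continuous. Let $F(\omega)$ be the inner integral in \eqref{nu}, and define $F_n(\omega)$ and $\tau_r^n$ in the same way from $\ell^{y_n}$. The pushes $L_i^n=\ell^{y_n}(\xi_i^n,\cdot)$ are continuous, so the substitution $r=L_i^n(t)$ gives
\[
\int_0^T\varphi(t,Y_1^n(t))\,dt=b_n\sum_i\int_0^T\varphi(t,X_i^n(t))\,dL_i^n(t)=\int F_n\,d\mu_n .
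\]

Let $\omega$ be continuous on $\cT(y)$, put $L:=\ell^y(\omega,\cdot)$, and let $\omega_n\to\omega$. By Lemma \ref{lem:stab}, $\ell^{y_n}(\omega_n,\cdot)\to L$ at $T$ and at all continuity points of $L$. Hence $\tau_r^n(\omega_n)\to\tau_r(\omega)$ for all but countably many $r\in(0,L(T))$.

By right-continuity, $\omega_n(\tau_r^n)+r\le y_n(\tau_r^n)$. Suppose that $\omega$ jumps at $s=\tau_r$ and that $\omega(s-)$ is a limit point of $\omega_n(\tau_r^n)$. Then \eqref{sep2} gives
\[
r\le y(s)-\omega(s-)\le L(s-)\le r .
\]
So $r=L(s-)$, which is possible for only countably many $r$. Thus $\omega_n(\tau_r^n)\to\omega(\tau_r)$ for a.e.\ $r$, and $F_n(\omega_n)\to F(\omega)$. Lemma \ref{lem:fatou} proves \eqref{nu}.

Now take $y=y_\mu$ and $X=X^y$. By the contact property, a.e.\ $r$ outside the jump intervals of $L$ contributes to \eqref{nu} a point on the graph of $y$. The jump intervals contribute the measure
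\begin{equation}\label{off}
\int\mu(d\omega)\sum_s\delta_s(dt)\,\1_{\{X(\omega,s-)+\omega(s)-\omega(s-)<x<y(s)\}}\,dx,
\end{equation}
which lies strictly below the graph. It vanishes exactly when $L$ is continuous for a.e.\ $\omega$. Further, $Y_1^n\to y$ in measure if and only if $\nu=dt\,\delta_{y(t)}(dx)$. (For the ``if'' part, test with $1\wedge|x-\tilde y(t)|$, where $\tilde y$ is continuous and close to $y$ in measure.)

Lastly, for a.e.\ $\omega$ we have $X(\omega,s-)\ge y(s)$ for all $s>0$. For $s\notin\cT$ this is \eqref{sep2}, and on $\cT$ neither $\omega$ nor $L$ jumps. So only downward jumps of $\omega$ contribute to \eqref{off}.
\end{proof}

In the next two lemmas $\mu$ is any population, $y\le c$ is a solution, $\alpha p>1$, and $K_c(\mu)\le K\in(0,\infty)$. We write $L=\ell^y$ and $X=X^y$. Only paths with $\omega_*\le c$ are pushed, and almost all of these are continuous.

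\begin{lemma}\label{lem:down}
Put $\beta:=(\alpha p-1)/(p-1)$. There is $C=C(K,\alpha,p)$ such that
\[
y(t)\ge y(s)-C(t-s)^\beta,\qquad0\le s<t\le T .
\]
\end{lemma}

\begin{proof}
We may assume that $y(s)>-\infty$. Let $h:=t-s$ and $\delta>0$, and put
\[
c_k:=y(s)-(1-2^{-k})\delta,\qquad U_k:=\{r\in[s,t]:y(r)<c_k\},\qquad k\ge0 .
\]
The sets $U_k$ are relatively open, decrease in $k$, and do not contain $s$. Let $h_k\le h$ be the supremum of the lengths of the components of $U_k$.

Let $V$ be a component of $U_{k+1}$, and let $a$ be the left endpoint of the component of $U_k$ which contains it. Then $X(a)\ge y(a)\ge c_k$. For $dL$-a.e.\ $r\in V$ we have $X(r)=y(r)<c_{k+1}$, so that
\[
L(r)-L(a)=X(r)-X(a)-(\omega(r)-\omega(a))\le[\omega]_\alpha h_k^\alpha-2^{-k-1}\delta .
\]
By \eqref{level}, $dL(V)\le([\omega]_\alpha h_k^\alpha-2^{-k-1}\delta)_+$. By \eqref{front}, the $\mu$-integral of $dL(V)$ is the length of $V$. Since $(x-d)_+\le x^pd^{1-p}$, we get
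\[
h_{k+1}\le Kh_k^{\alpha p}\,(2^{k+1}/\delta)^{p-1}.
\]

Take $\theta:=2^{-1/\beta}$ and $\delta:=2(K/\theta)^{1/(p-1)}h^\beta$. Induction gives $h_k\le h\theta^k$ for all $k$. The relatively open set $\{r\in[s,t]:y(r)<y(s)-\delta\}$ lies in every $U_k$, so it is empty.
\end{proof}

\begin{lemma}\label{lem:up}
Let $t_0\in(0,T)$ and $a$ satisfy $\int(-a-\omega_*)_+\,d\mu<t_0/2$. Put $\rho:=(\alpha-1/p)/2$. Then $y$ is bounded and $\rho/2$-H\"older continuous on $[t_0,T]$, with bounds which depend only on $K,c,a,t_0,T,\alpha,p$.
\end{lemma}

\begin{proof}
By \eqref{front}, $y(s)>-a$ for some $s\le t_0/2$. Lemma \ref{lem:down} then bounds $y$ from below on $[t_0/2,T]$. Let $d$ be the resulting bound on the oscillation of $y$ there. Since $\beta\ge\rho$, it remains to bound $y(t+h)-y(t)$ from above, for $t\ge t_0$ and small $h$.

Put $H:=\sqrt h\le\min\{1,t_0/2\}$ and $A:=\{\omega:L(t)>L(t-H)\}$. For continuous $\omega\in A$, upper semi-continuity gives $r\in(t-H,t]$ with $L(t)=y(r)-\omega(r)$. Since $L(t-H)\ge y(t-H)-\omega(t-H)$,
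\[
L(t)-L(t-H)\le d+[\omega]_\alpha H^\alpha .
\]
Let $M:=H^{\rho-\alpha}$ and $A':=A\cap\{[\omega]_\alpha\le M\}$. We integrate over $A$, and use \eqref{front} and $MH^\alpha\le1$:
\[
H\le(d+1)\mu(A')+(d+1)KM^{-p}.
\]
Here $M^{-p}=H^{(\alpha p+1)/2}=o(H)$. So $\mu(A')\ge H/(2d+2)$ for small $h$.

For $\omega\in A'$, Lemma \ref{lem:down} gives $y(r)\le y(t)+CH^\beta$. Hence
\begin{align*}
L(t+h)-L(t)&\ge y(t+h)-\omega(t+h)-y(r)+\omega(r)\\
&\ge y(t+h)-y(t)-CH^\beta-2H^\rho .
\end{align*}
The integral of the left side over $A'$ is at most $h$. Therefore
\[
y(t+h)-y(t)\le(2d+2)h/H+CH^\beta+2H^\rho\le C'h^{\rho/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:left}(b)]
Lemma \ref{lem:up} gives the regularity of $y_\mu$ on $(0,T]$. Upper semi-continuity and Lemma \ref{lem:down} give $y_\mu(0+)=y_\mu(0)$.

Under the assumption on $\mu_n$, all the $\xi_i^n$ are continuous. So $Y_1^n$ is continuous and is a solution for $\mu_n$. By Proposition \ref{prop:limit} and \eqref{ui}, both lemmas apply to $Y_1^n$, for large $n$, with constants independent of $n$. Thus the $Y_1^n$ are bounded and equicontinuous on each $[t_0,T]$. Along any hypo-convergent subsequence they converge uniformly on these intervals. The limit is a solution which is continuous on $(0,T]$, so it equals $y_\mu$ there.

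For $s\le t_0$, Lemma \ref{lem:down} gives
\[
Y_1^n(0)-Ct_0^\beta\le Y_1^n(s)\le Y_1^n(t_0)+Ct_0^\beta .
\]
Letting $n\to\infty$ and then $t_0\to0$ proves the last claim.
\end{proof}

\begin{rmk}\label{rmk:sharp}
Take $T=1$ and $t_k:=1-2^{-k}$. Let $\omega_k$ equal $2$ until time $t_k$, then descend linearly to $-2$ in time $8^{-k}$, and then stay there. The population $\mu=\delta_0+\sum_{k\ge2}8^{-k}\delta_{\omega_k}$ has $K_c(\mu)<\infty$ whenever $\alpha p<1$.

The unit mass on the zero path forces $y_\mu\le1$, so $\omega_k$ is not pushed before $t_k$. During its descent it is pushed by at most $1$. Hence $y_\mu(t_k+8^{-k})\le-1$. On the other hand, $\omega_k$ is back at a non-negative position within a further time $2\cdot8^{-k}$, so by induction $y_\mu(t_k)\ge0$ for all $k$. Thus $y_\mu$ has no limit at $t=1$.
\end{rmk}

\begin{proof}[Proof of Proposition \ref{prop:random}]
By Lemma \ref{lem:lln}, every subsequence has a further subsequence along which $\mu_n\to\mu$ almost surely, and the deterministic theorems apply to it. For Theorem \ref{thm:left}(b), fix $\epsilon>0$. By Markov's inequality there are constants $A_c$ such that the events $\{K_c(\mu_n)\le A_c\text{ for all }c\in\N\}$ have probability at least $1-\epsilon$. Apply the theorem along those $n$ for which this event occurs.
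\end{proof}

\begin{lemma}\label{lem:shepp}
Let $S:=\sup_{s\le1}(\kappa\sqrt s+B_s)$, with $\kappa\in\R$. Then $\E S^p=\Gamma(p)/J_p(\kappa)$ for all $p>0$.
\end{lemma}

\begin{proof}
By scaling, $\tau:=\inf\{t:\kappa\sqrt t+B_t=1\}$ has the law of $S^{-2}$. If $B$ is given a drift $\theta>0$, then $\tau<\infty$ a.s. So by Girsanov's theorem $\E[e^{\theta B_\tau-\theta^2\tau/2};\tau<\infty]=1$. That is,
\[
\E\big[e^{-\theta\kappa/S-\theta^2/(2S^2)};\,S>0\big]=e^{-\theta}.
\]
Now integrate against $\theta^{p-1}\,d\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:univ}]
After rescaling, the total push by time $t$ is $t$. The push given to particles strictly to the right of $Y_k$ is at most $T\sum_{j>k}\gamma_j$. So the systems are asymptotically Atlas, with $k=\lceil b^{-1/2}\rceil$ and $\epsilon=0$.

The measures $m_b:=b\sum_i\delta_{bx_i}$ converge vaguely to $\lambda\1_{\{z>0\}}dz$. For $b\le1$ their supports are uniformly bounded below, and $m_b((-\infty,x])\le C(1+x_+)$. Realize $Z^b\to\sigma B$ almost surely. For bounded continuous $F$, the integral
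\[
\int F(z+Z^b)\,(c-z-Z^b_*)_+\,m_b(dz)
\]
then converges almost surely to the corresponding integral for $\sigma B$. It is bounded by $C(1+\sup|Z^b|)^2$. Uniform integrability gives $\bar\mu_b\to\mu$, and Proposition \ref{prop:random} applies.

For $y(t)=\kappa\sqrt t$, scaling and Lemma \ref{lem:shepp} give
\[
\int\ell^y(\omega,t)\,d\mu=\frac{\lambda t}2\,\E\Big[\big(\sup_{s\le1}(\kappa\sqrt s-\sigma B_s)\big)^2\Big]
=\frac{\lambda t}2\,\E\Big[\frac{\sigma^2}{J_2(\kappa/\sigma)}\Big].
\]
Uniform integrability also gives $\E\sigma^2<\infty$. So this expectation is continuous in $\kappa$, and it increases strictly from $0$ to $\infty$. Hence \eqref{kappa} has a unique root, and for this root $\kappa\sqrt t$ is a solution. It equals $y_\mu(t)$ for a.e.\ $t$, and by scaling for all $t$. Convergence in measure follows from Theorem \ref{thm:left}(a).

If $Z_1=\sigma B$, take $p:=q-1>2$ and $\alpha\in(1/p,1/2)$. Then
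\[
K_c(\bar\mu_b)\le C\,\E\big[\sigma^p[B]_\alpha^p(1+\sigma|B_*|)\big]<\infty,
\]
and Theorem \ref{thm:left}(b) applies.
\end{proof}

\section{The name of the leftmost particle}\label{sec:name}

In this section $\xi_i=x_i+W_i$. Any two particles have bounded adapted drifts, so by Girsanov's theorem they are a.s.\ not tied at a fixed $t>0$. Thus $I(t)$ is well defined, and $dL_i=b^{-1}\1_{\{I(t)=i\}}\,dt$.

\begin{lemma}\label{lem:switch}
{\rm(a)} If $x_i\le x_j$, then $\Pb(I(t)=j)\le\Pb(I(t)=i)$.

\noindent{\rm(b)} For $0<t<s$ and any function $\psi$ of the name with values in $[0,1]$,
\[
|\E\psi(I(t))-\E\psi(I(s))|\le\Pb\big(L_{I(s)}(t)=0\big).
\]
\end{lemma}

\begin{proof}
Let $\tau_{ij}$ be the first time at which $X_i=X_j$, with $\tau_{ii}=0$. Exchange the increments of $W_i$ and $W_j$ after $\tau_{ij}$. By the strong Markov property this preserves the law of the noise. By uniqueness in Lemma \ref{lem:atlas}, its only effect on the particles is to exchange $X_i$ and $X_j$ after $\tau_{ij}$.

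(a) If $I(t)=j$, then $X_j(t)\le X_i(t)$, and so $\tau_{ij}\le t$. The exchange gives $\Pb(I(t)=j)=\Pb(I(t)=i,\,\tau_{ij}\le t)$.

(b) The exchange shows that $\Pb(I(t)=i,\,I(s)=j,\,\tau_{ij}\le t)$ is symmetric in $i$ and $j$. So the left side in (b) is at most $\Pb(\tau_{I(t)I(s)}>t)$. If $L_j(t)>0$, then $X_j$ was leftmost at some time before $t$. By continuity it has then met $X_{I(t)}$ by time $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:name}(a)]
For bounded continuous $F$, the function
\[
x\mapsto\E[F(x+B)(c-x-B_*)_+]
\]
is continuous, and it is bounded by $C(1+x_-)e^{-ax_+^2}$ for some $a>0$. Hence $\bar\mu_n\to\mu$. Take $\alpha=1/3$ and $p=4$. By the Cauchy--Schwarz inequality,
\[
K_c(\bar\mu_n)\le C\int\Pb(B_*\le c-x)^{1/2}\,m_n(dx).
\]
This is bounded in $n$, and the same bound holds for $\mu$. Now apply Proposition \ref{prop:random}.
\end{proof}

Write $y=y_\mu$ and $\ell=\ell^y$, so that $\ell(z+B,t)=(S_t-z)_+$. We next show that during a short time interval, a negligible part of the push goes to particles which were never pushed before.

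\begin{lemma}\label{lem:fresh}
For every $t\in(0,T)$, as $h\downarrow0$,
\[
R(h):=\int\E\big[(S_{t+h}-z)_+;\,S_t\le z\big]\,m(dz)=o(h).
\]
\end{lemma}

\begin{proof}
Put $g(x):=\Pb(S_t\le x<S_{t+h})$ and
\[
e(z):=\int_z^\infty g(x)\,dx=\E\big[(S_{t+h}-z)_+-(S_t-z)_+\big].
\]
By \eqref{front}, $\int e\,dm=h$.

Let $G$ be the set of paths which stay at or above $y$ on $[0,t]$ and go strictly below it during $(t,t+h]$. Then $g(x)=\Pb(x+B\in G)$. For $a>0$ put $\tilde B_s:=B_s+a(s\wedge t)/t$. The path $x+a+B$ lies above $x+\tilde B$ and coincides with it from time $t$ on. So $g(x+a)\ge\Pb(x+\tilde B\in G)$. On the event $\{x+B\in G\}$ we have $B_t\ge y(t)-x$. The Cameron--Martin formula therefore gives
\begin{equation}\label{harnack}
g(x+a)\ge\E\big[e^{aB_t/t-a^2/(2t)};\,x+B\in G\big]\ge e^{a(y(t)-x)/t-a^2/(2t)}\,g(x).
\end{equation}

Let $\theta\in(0,1/2)$ be a H\"older exponent of $y$ on $[t,T]$. For $h<1$ put $\eta:=h^{\theta/2}$ and $M:=h^{-\theta/4}$. Let $z\le M$ and $x\in[z,z+\eta]$. Averaging \eqref{harnack} over $a\in[0,1/M]$ gives $g(x)\le CMe(z)$, with $C$ independent of $h$ and $z$. With $\Delta:=S_{t+h}-S_t$, it follows that
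\begin{align*}
\E[(S_{t+h}-z)_+;\,S_t\le z]&\le\int_z^{z+\eta}g(x)\,dx+\E[(\Delta-\eta)_+;\,S_T>z]\\
&\le CM\eta\,e(z)+\|(\Delta-\eta)_+\|_2\,\Pb(S_T>z)^{1/2}.
\end{align*}
Consequently,
\begin{align*}
R(h)\le Ch^{1+\theta/4}&+\|(\Delta-\eta)_+\|_2\int\Pb(S_T>z)^{1/2}\,m(dz)\\
&+\int_{z>M}\E(S_T-z)_+\,m(dz).
\end{align*}
The variable $S_T$ has a Gaussian upper tail, and
\[
\Delta\le Ch^\theta+\max_{s\le h}(B_t-B_{t+s}).
\]
So, by the growth assumption on $m$, the last two terms decay faster than any power of $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:name}(b)]
Let $\varphi:\R\to[0,1]$ be continuous. We have
\[
\frac1h\int_t^{t+h}\E\varphi(x^n_{I^n(s)})\,ds=\frac1h\,\E\Big[b_n\sum_i\varphi(x_i^n)\big(L_i^n(t+h)-L_i^n(t)\big)\Big].
\]
This tends to $\pi_{t,h}(\varphi)$, by \eqref{conv}, \eqref{aecont}, Lemma \ref{lem:fatou} and bounded convergence. Next, for any $M\ge1$,
\begin{align*}
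\int_t^{t+h}\Pb\big(L^n_{I^n(s)}(t)=0\big)\,ds&=\E\Big[b_n\sum_i\1_{\{L_i^n(t)=0\}}L_i^n(t+h)\Big]\\
&\le\E\Big[b_n\sum_i\big(L_i^n(t+h)-ML_i^n(t)\big)_+\Big].
\end{align*}
The expression inside the last expectation is at most $h$. For the same reasons as before, this expectation tends to $\int(\ell(\omega,t+h)-M\ell(\omega,t))_+\,d\mu$. As $M\to\infty$, this integral decreases to $R(h)$.

Averaging Lemma \ref{lem:switch}(b) over $s\in(t,t+h)$ now gives
\[
\limsup_{n\to\infty}\big|\E\varphi(x^n_{I^n(t)})-\pi_{t,h}(\varphi)\big|\le R(h)/h .
\]
In particular, $|\pi_{t,h}(\varphi)-\pi_{t,h'}(\varphi)|\le R(h)/h+R(h')/h'$ for all such $\varphi$. By Lemma \ref{lem:fresh}, the family $\pi_{t,h}$ is Cauchy in total variation as $h\downarrow0$. The last display identifies its limit as the limit law of $x^n_{I^n(t)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:name}]
Put $b:=t^{-1/2}$, and apply Theorem \ref{thm:name} at time $1$ to the rescaled system, with $T=2$ and $m=\lambda\1_{\{z>0\}}dz$. By Corollary \ref{cor:univ} the front is $\kappa\sqrt s$, so $S_s$ has the law of $\sqrt s\,S$.

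(a) Differentiating $\E(\sqrt sS-z)_+$ at $s=1$ gives
\[
\pi_1(dz)=\tfrac\lambda2\,\E[S;\,S>z]\,\1_{\{z>0\}}\,dz .
\]
Since $bx_{I(t)}$ converges in law to $\pi_1$ and $k/x_k\to\lambda$, the variable $bI(t)$ converges in law to the density $f$.

By Lemma \ref{lem:switch}(a), the densities $f_t(x):=\sqrt t\,\Pb(I(t)=\lceil x\sqrt t\rceil)$ are non-increasing on $(0,\infty)$. Their distribution functions are concave and converge to that of $f$. Hence $f_t\to f$ a.e., and by Scheff\'e's lemma in $L^1$. This gives the local statement. Further,
\[
\int_0^\infty x^pf(x)\,dx=\frac{\lambda^{p+1}}{2(p+1)}\,\E S^{p+2}.
\]
Lemma \ref{lem:shepp} and $J_2(\kappa)=\lambda/2$ turn this into the stated formula.

(b), (c) The variables $S^{(k)}:=\sup_{s\le1}(\kappa\sqrt s-bW_k(s/b^2))$ are independent copies of $S$. By Theorem \ref{thm:name}(a),
\[
\delta_b:=\sup_{s\le1}|bY_1(s/b^2)-\kappa\sqrt s|\to0\quad\text{in probability.}
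\]
By Lemma \ref{lem:atlas}, for all $k$ simultaneously,
\[
(S^{(k)}-bx_k-\delta_b)_+\le bL_k(t)\le(S^{(k)}-bx_k+\delta_b)_+ .
\]
This gives the first claim in (b). For the remaining claims, replace $\delta_b$ by a fixed $\delta>0$, apply the weak law of large numbers to the $S^{(k)}$, and let $\delta\downarrow0$. The limit in (c) is
\[
\lambda\int_0^\infty\Pb(S>z)\,dz=\lambda\,\E S=\lambda/J_1(\kappa).\qedhere
\]
\end{proof}

\end{document}
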